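\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\bfm}[1]{\boldsymbol{#1}}
\newcommand{\zh}{\hat{0}}
\newcommand{\oh}{\hat{1}}

\begin{document}
\title{Signed covers and factorization of the characteristic polynomial of a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hallam and Sagan gave two conditions on a partition of the atoms of a lattice which force the characteristic polynomial to have nonnegative integer roots. We prove their theorem for signed covers, in which blocks may overlap and may be counted negatively. In this generality the converse holds as well: a finite ranked lattice has a signed cover satisfying the two conditions if and only if the characteristic polynomial of every lower interval has only nonnegative integer roots. We construct such a cover directly for any free arrangement. Thus the extended method proves the Saito--Terao factorization theorem, which addresses a question of Hallam and Sagan. A special case of our theorem computes the roots as a conjugate partition, and gives a short uniform proof of the factorization for ideals of root systems without using freeness. Finally, we show that the number of negative blocks cannot be bounded, even in rank three, and that the reference to lower intervals cannot be removed.
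\end{abstract}

\section{Introduction}

Throughout, $L$ is a finite ranked lattice with rank function $\rho$, minimum $\zh$ and maximum $\oh$. We write $A$ for its set of atoms and $A_x$ for the set of atoms below $x$. The M\"obius function is determined by $\sum_{y\le x}\mu(y)=\delta_{\zh,x}$, and the characteristic polynomial is
$$
\chi(L,t)=\sum_{x\in L}\mu(x)\,t^{\rho(L)-\rho(x)}.
$$
It will be convenient to reverse the coefficients, so put
$$
R_x(u)=\sum_{y\le x}\mu(y)\,u^{\rho(y)},\qquad\text{so that}\qquad \chi([\zh,x],t)=t^{\rho(x)}R_x(1/t).
$$
We say that $L$ \emph{factors locally} if, for every $x\in L$, all roots of $\chi([\zh,x],t)$ are nonnegative integers. Our goal is a combinatorial description of the lattices with this property.

Our starting point is the main theorem of Hallam and Sagan. Given sets of atoms $P_1,\dots,P_n$, an \emph{atomic transversal} is a choice of at most one atom from each $P_i$. Its \emph{size} is the number of atoms chosen.

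\begin{thm}[\cite{HS}]\label{HSthm}
Let $(P_1,\dots,P_n)$ be a partition of $A$. Assume the following.
\begin{enumerate}
\item[(1)] Every atomic transversal with join $x$ has size $\rho(x)$.
\item[(2)] Every $x\ne\zh$ satisfies $|P_i\cap A_x|=1$ for some $i$.
\end{enumerate}
Then $(-1)^{\rho(x)}\mu(x)$ is the number of atomic transversals with join $x$, and
$$
\chi(L,t)=t^{\rho(L)-n}\prod_{i=1}^n(t-|P_i|).
$$
\end{thm}

Let us place this result among the other work on the subject. It contains Stanley's theorem on supersolvable semimodular lattices~\cite{St}. For geometric lattices it is Terao's theorem on \emph{nice partitions}~\cite{T92}. Hallam~\cite{H} extended it to posets with an arbitrary rank function and recovered the theorem of Blass and Sagan on LL lattices~\cite{BS}. Converses have been proved for partitions induced by a multichain~\cite{HS} and, by Liang, Wang and Zhao~\cite{LWZ}, for arrangements whose localizations are all assumed to have the predicted roots. These converses decide whether a given partition explains the factorization. They say nothing about lattices which factor but have no suitable partition.

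The best-known source of such lattices is the theory of free hyperplane arrangements of Saito and Terao, in which the roots are the degrees of a basis for a module of derivations~\cite{T81}. A free arrangement need not have a nice partition, and an arrangement with a nice partition need not be free; see~\cite{HR}. Hallam and Sagan~\cite[Section 7]{HS} asked whether their methods could be made to yield the factorization theorem for free arrangements.

The following example shows what has to be changed. Take five points $a_1,\dots,a_5$ on a line $\ell$ in the plane, and two more points $b,c$ in general position. Let $M_2$ be the lattice of flats. Apart from $\ell$ there are eleven lines, each with two points, so
$$
\chi(M_2,t)=t^3-7t^2+15t-9=(t-1)(t-3)^2.
$$
The line $\ell$ has roots $1$ and $4$. No partition can account for this, since blocks of sizes $1,3,3$ cannot meet $\ell$ in four atoms. Consider instead the overlapping sets
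$$
\begin{array}{c}
P_1=\{a_1\},\quad P_2=\{a_2,a_3,a_4,a_5\},\quad P_3=\{b,c\},\\[3pt]
P_4=\{a_4,a_5,b\},\quad P_5=\{a_4,a_5,c\},\\[3pt]
N_1=\{a_4,a_5\},\quad N_2=\{a_4,a_5,b,c\}.
\end{array}
$$
For each $x$, list the numbers $|P_i\cap A_x|$, cancel the numbers $|N_j\cap A_x|$ from the list, and discard zeros. For an atom, a single $1$ remains. Up to symmetry, the other cases are as follows.
$$
\begin{array}{c|c|c|c}
x & |P_i\cap A_x| & |N_j\cap A_x| & \text{what remains}\\ \hline
a_1\vee b & 1,0,1,1,0 & 0,1 & 1,1\\
a_2\vee b & 0,1,1,1,0 & 0,1 & 1,1\\
a_4\vee b & 0,1,1,2,1 & 1,2 & 1,1\\
b\vee c & 0,0,2,1,1 & 0,2 & 1,1\\
\ell & 1,4,0,2,2 & 2,2 & 1,4\\
\oh & 1,4,2,3,3 & 2,4 & 1,3,3
\end{array}
$$
In every row, the numbers which remain are the roots of $\chi([\zh,x],t)$. We will prove that Theorem~\ref{HSthm} extends to such systems of positive and negative blocks, and that every lattice which factors locally has one.

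In Section~\ref{sc} we define signed covers and prove the factorization theorem, Theorem~\ref{mainThm}. Section~\ref{conv} contains its converse, Theorem~\ref{convThm}. These are our main results. In Section~\ref{semi} we show that for semimodular lattices the hypotheses can be checked from a table like the one above, and we derive a criterion in terms of heights. Sections~\ref{free} and~\ref{roots} apply the method to free arrangements and to root systems. The factorizations obtained there are known; what is new is that they and Theorem~\ref{HSthm} are instances of one theorem. Section~\ref{sharp} shows that the main results are sharp in two respects, and the last section lists some questions.

\section{Signed Covers}\label{sc}

We first make precise the cancellation used in the example.

\begin{defi}
A \emph{signed cover} of $L$ is a pair of finite lists
$$
(P_1,\dots,P_n;\ N_1,\dots,N_m)
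$$
of nonempty subsets of $A$, called the \emph{positive} and \emph{negative blocks}. Blocks may overlap or be repeated. For $x\in L$ and $d\ge1$, let
$$
\nu_d(x)=\#\{i:|P_i\cap A_x|=d\}-\#\{j:|N_j\cap A_x|=d\}.
$$
\end{defi}

We record these numbers in the rational function
\begin{equation}\label{Qdef}
Q_x(u)=\frac{\prod_{i=1}^n(1-|P_i\cap A_x|\,u)}{\prod_{j=1}^m(1-|N_j\cap A_x|\,u)}=\prod_{d\ge1}(1-du)^{\nu_d(x)}.
\end{equation}
Expanding the denominator suggests how transversals should be defined.

\begin{defi}
A \emph{transversal} of a signed cover is a tuple
$$
\bfm{t}=(t_1,\dots,t_n;\ w_1,\dots,w_m),
$$
where $t_i\in P_i\cup\{\zh\}$ and $w_j$ is a finite, possibly empty, word in the alphabet $N_j$. Let $l$ be the total length of the words. The \emph{sign} of $\bfm{t}$ is $\sgn\bfm{t}=(-1)^l$, and its \emph{size} $|\bfm{t}|$ is $l$ plus the number of nonzero $t_i$. Its \emph{join} $\bigvee\bfm{t}$ is the join of all atoms which occur in it. We set
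$$
\tau_k(x)=\sum_{|\bfm{t}|=k,\ \bigvee\bfm{t}=x}\sgn\bfm{t}.
$$
\end{defi}

There are finitely many transversals of each size, so this sum is finite. When $m=0$, it counts the atomic transversals of size $k$ with join $x$.

\begin{lem}\label{gfLem}
For every $x\in L$ we have, as formal power series,
$$
Q_x(u)=\sum_{y\le x}\ \sum_{k\ge0}\tau_k(y)(-u)^k.
$$
\end{lem}

\begin{proof}
The right side is the sum of $(\sgn\bfm{t})(-u)^{|\bfm{t}|}$ over all $\bfm{t}$ with $\bigvee\bfm{t}\le x$. This inequality says that every atom of $\bfm{t}$ lies in $A_x$, so the coordinates of $\bfm{t}$ can be chosen independently. The coordinate $t_i$ contributes the factor $1-|P_i\cap A_x|\,u$. Each letter of a word has weight $u$, so $w_j$ contributes $\sum_{l\ge0}(|N_j\cap A_x|\,u)^l$. The product of these factors is $Q_x(u)$.
\end{proof}

We can now extend Theorem~\ref{HSthm}. As in~\cite{HS}, the idea is to show that a count of transversals obeys the recursion for $\mu$. We use generating functions in place of quotient posets, in the spirit of Greene's work on the M\"obius algebra~\cite{G}.

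\begin{thm}\label{mainThm}
Let $(P_1,\dots,P_n;N_1,\dots,N_m)$ be a signed cover of $L$. Assume the following.
\begin{enumerate}
\item[(1)] We have $\tau_k(x)=0$ whenever $k\ne\rho(x)$.
\item[(2)] Every $x\neq\zh$ satisfies $\nu_1(x)>0$.
\end{enumerate}
Then the following hold for all $x\in L$.
\begin{itemize}
\item[(a)] $\mu(x)=(-1)^{\rho(x)}\tau_{\rho(x)}(x)$.
\item[(b)] $R_x(u)=Q_x(u)$. Moreover $\nu_d(x)\ge0$ for all $d\ge1$, and the nonzero roots of $\chi([\zh,x],t)$ are the integers $d$ taken with multiplicity $\nu_d(x)$.
\end{itemize}
In particular, $L$ factors locally and
$$
\chi(L,t)=t^{\rho(L)-n+m}\,\frac{\prod_{i=1}^n(t-|P_i|)}{\prod_{j=1}^m(t-|N_j|)}.
$$
\end{thm}

\begin{proof}
Put $f(y)=(-1)^{\rho(y)}\tau_{\rho(y)}(y)$. By assumption (1) and Lemma~\ref{gfLem},
\begin{equation}\label{polyEq}
Q_x(u)=\sum_{y\le x}f(y)\,u^{\rho(y)}.
\end{equation}
Thus $Q_x$ is a polynomial. By~\eqref{Qdef}, its order of vanishing at $u=1/d$ is $\nu_d(x)$, which is therefore nonnegative. Assumption (2) gives $Q_x(1)=0$ for $x\ne\zh$, while $Q_{\zh}=1$. Setting $u=1$ in~\eqref{polyEq} we obtain $\sum_{y\le x}f(y)=\delta_{\zh,x}$. Hence $f=\mu$, which is (a). Equation~\eqref{polyEq} now reads $Q_x=R_x$, and the remaining statements follow on substituting $u=1/t$.
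\end{proof}

Theorem~\ref{HSthm} is the case in which $m=0$ and the positive blocks partition $A$. Following Terao's terminology, we call a signed cover \emph{nice} if it satisfies assumptions (1) and (2) of Theorem~\ref{mainThm}.

\begin{cor}\label{niceCor}
A signed cover is nice if and only if $Q_x=R_x$ for all $x\in L$.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{mainThm}. If $Q_x=R_x$ for all $x$, then Lemma~\ref{gfLem} and M\"obius inversion give $\sum_k\tau_k(y)(-u)^k=\mu(y)u^{\rho(y)}$ for all $y$. This is assumption (1). For $x\neq\zh$ we have $Q_x(1)=R_x(1)=0$, which is assumption (2).
\end{proof}

\section{The Converse}\label{conv}

To produce a signed cover, we need to know which assignments of multisets to the elements of $L$ can be realized by the numbers $\nu_d(x)$. For $I\subseteq A$, define $z_I:L\to\{0,1\}$ by
$$
z_I(x)=1\iff I\subseteq A_x\iff \textstyle\bigvee I\le x.
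$$

\begin{defi}
A function $f:L\to\mathbb{Q}$ has \emph{degree at most $k$} if it is a rational linear combination of functions $z_I$ with $|I|\le k$.
\end{defi}

Since $z_Iz_J=z_{I\cup J}$, a product of functions of degrees at most $j$ and at most $k$ has degree at most $j+k$.

\begin{lem}\label{degLem}
The following hold in any ranked lattice $L$.
\begin{itemize}
\item[(a)] Suppose that $f$ has degree at most $k$ and that $f(x)=\sum_{y\le x}g(y)$ for all $x$. If $g(y)\ne0$, then $y$ is a join of at most $k$ atoms.
\item[(b)] If $\mu(y)\ne0$, then $y$ is a join of at most $\rho(y)$ atoms.
\end{itemize}
\end{lem}

\begin{proof}
The function $g$ is determined by $f$ and depends linearly on it. For $f=z_I$ it is the indicator function of the single element $\bigvee I$. This proves (a).

For (b), note that $\delta_{\zh,x}=\prod_{a\in A}(1-z_{\{a\}}(x))$ has degree at most $|A|$. By (a), $y$ is a join of atoms. If $\{a_1,\dots,a_s\}$ is a minimal set with join $y$, then $\zh<a_1<a_1\vee a_2<\dots<y$ is a chain of length $s$. So $s\le\rho(y)$.
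\end{proof}

The next lemma constructs the blocks. It will be used again for free arrangements.

\begin{lem}\label{realLem}
For each $x\in L$, let $E(x)$ be a finite multiset of positive integers, none larger than $|A_x|$. Suppose that for every $k\ge1$ the function
$$
c_k(x)=\sum_{d\in E(x)}\binom{d}{k}
$$
has degree at most $k$. Then $L$ has a signed cover such that $\nu_d(x)$ is the multiplicity of $d$ in $E(x)$ for all $x$ and $d$.
\end{lem}

\begin{proof}
By M\"obius inversion there are integers $g_k(y)$ with $c_k(x)=\sum_{y\le x}g_k(y)$. Suppose that $g_k(y)\ne0$. By Lemma~\ref{degLem}(a), $y$ is the join of at most $k$ atoms. We also have $k\le|A_y|$, since otherwise $c_k$, and hence $g_k$, would vanish on all of $[\zh,y]$. So we can choose a set $I(k,y)\subseteq A_y$ of exactly $k$ atoms whose join is $y$. There are only finitely many such pairs $(k,y)$.

For any set $I$ of $k\ge1$ atoms and any $x\in L$,
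$$
(q-1)^kz_I(x)=\prod_{a\in I}\bigl(q^{z_{\{a\}}(x)}-1\bigr)=\sum_{S\subseteq I}(-1)^{k-|S|}\bigl(q^{|S\cap A_x|}-1\bigr),
$$
where the last step uses $\sum_{S\subseteq I}(-1)^{k-|S|}=0$. Combining this with the binomial theorem gives
\begin{align*}
\sum_{d\in E(x)}(q^d-1)&=\sum_{k\ge1}c_k(x)(q-1)^k\\
&=\sum_{(k,y)}g_k(y)\,(q-1)^k\,z_{I(k,y)}(x)\\
&=\sum_{\emptyset\ne S\subseteq A}\varepsilon(S)\bigl(q^{|S\cap A_x|}-1\bigr),
\end{align*}
where
$$
\varepsilon(S)=\sum_{(k,y):\ S\subseteq I(k,y)}(-1)^{k-|S|}g_k(y).
$$
The integers $\varepsilon(S)$ do not depend on $x$. List $S$ as a positive block $\varepsilon(S)$ times if $\varepsilon(S)>0$, and as a negative block $-\varepsilon(S)$ times if $\varepsilon(S)<0$. The last sum is then $\sum_{d\ge1}\nu_d(x)(q^d-1)$. Comparing coefficients of $q^d$ finishes the proof.
\end{proof}

\begin{thm}\label{convThm}
For a finite ranked lattice $L$, the following are equivalent.
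\begin{enumerate}
\item[(1)] The lattice $L$ factors locally.
\item[(2)] The lattice $L$ has a nice signed cover.
\end{enumerate}
\end{thm}

\begin{proof}
$(2)\Rightarrow(1)$ This was shown in Theorem~\ref{mainThm}.

$(1)\Rightarrow(2)$ Let $E(x)$ be the multiset of nonzero roots of $\chi([\zh,x],t)$, so that
$$
R_x(u)=\prod_{d\in E(x)}(1-du).
$$
The coefficient of $u$ shows that the elements of $E(x)$ sum to $|A_x|$, so none of them exceeds $|A_x|$. The $k$th elementary symmetric function of $E(x)$ is
$$
e_k(x)=(-1)^k\sum_{y\le x,\ \rho(y)=k}\mu(y).
$$
By Lemma~\ref{degLem}(b), each $y$ of rank $k$ with $\mu(y)\ne0$ is the join of a set $I_y$ of at most $k$ atoms. Therefore $e_k=(-1)^k\sum_y\mu(y)z_{I_y}$ has degree at most $k$.

By Newton's identities, the power sum $p_k(x)=\sum_{d\in E(x)}d^k$ is a linear combination of products $e_{k_1}(x)\cdots e_{k_s}(x)$ with $k_1+\dots+k_s=k$, and the coefficients do not depend on $x$. So $p_k$ has degree at most $k$. For $k\ge1$, the binomial coefficient $\binom dk$ is a polynomial in $d$ of degree $k$ without constant term. Hence $c_k$ is a linear combination of $p_1,\dots,p_k$ and has degree at most $k$. Lemma~\ref{realLem} now supplies a signed cover with $Q_x=R_x$ for all $x$, and this cover is nice by Corollary~\ref{niceCor}.
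\end{proof}

The assumption that $L$ is ranked plays a small role. Let $\rho$ be any function from a finite lattice to the nonnegative integers, as in~\cite{H}, and read local factorization as saying that each $R_x$ is a product of factors $1-du$ with $d$ a positive integer. The proof of Theorem~\ref{mainThm} is unchanged. The proof of Theorem~\ref{convThm} works whenever $\rho$ satisfies Lemma~\ref{degLem}(b), the only difference being that $E(x)$ has sum at most $|A_x|$. For instance, it works in every finite lattice if $\rho(x)$ is the length of the longest $\zh$--$x$ chain.

For geometric lattices, the characterization can be stated without signs. Fix a linear order on the atoms. Rota's theorem~\cite{R} says that $(-1)^{\rho(y)}\mu(y)$ is the number of sets of atoms with join $y$ which contain no broken circuit. These are called \emph{NBC sets}, and each has $\rho(y)$ elements.

\begin{cor}\label{bijCor}
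A geometric lattice factors locally if and only if there are sets of atoms $P_1,\dots,P_n,N_1,\dots,N_m$ and a bijection, preserving total size and join, between
\begin{itemize}
\item the atomic transversals of $(P_1,\dots,P_n)$, and
\item the pairs consisting of an NBC set and an atomic transversal of $(N_1,\dots,N_m)$.
\end{itemize}
\end{cor}

\begin{proof}
The equation $Q_x=R_x$ is equivalent to
$$
\prod_{i=1}^n(1+|P_i\cap A_x|\,u)=R_x(-u)\prod_{j=1}^m(1+|N_j\cap A_x|\,u).
$$
The two sides count, by size, the objects of the two kinds whose join is at most $x$. By M\"obius inversion, equality for all $x$ means that the two kinds of objects are equinumerous for each size and each join. Now apply Corollary~\ref{niceCor} and Theorem~\ref{convThm}.
\end{proof}

\section{Semimodular Lattices and Heights}\label{semi}

In a semimodular lattice one does not have to look at transversals. It is enough to count the blocks which survive the cancellation.

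\begin{thm}\label{semiThm}
A signed cover of a semimodular lattice is nice if and only if the following hold for every $x\ne\zh$.
\begin{enumerate}
\item[(1)] We have $\nu_d(x)\ge0$ for all $d$, and $\sum_{d\ge1}\nu_d(x)\le\rho(x)$.
\item[(2)] We have $\nu_1(x)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions are necessary by Theorem~\ref{mainThm}(b), since $R_x$ has degree at most $\rho(x)$. Suppose that they hold. We must show that $\tau_k(x)=0$ for $k\neq\rho(x)$.

By semimodularity, a join of at most $k$ atoms has rank at most $k$. This settles the case $k<\rho(x)$. Now let $k>\rho(x)$. For every $y\le x$, condition (1) shows that $Q_y$ is a polynomial of degree at most $\rho(y)<k$. By Lemma~\ref{gfLem} we get $\sum_{z\le y}\tau_k(z)=0$ for all $y\le x$. By induction, $\tau_k$ vanishes on $[\zh,x]$.
\end{proof}

A particularly simple kind of signed cover has one positive and one negative block for each atom.

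\begin{defi}
A \emph{height system} on $L$ assigns to each atom $a$ a set $T_a\subseteq A\setminus\{a\}$. The \emph{height} of $a\in A_x$ in $x$ is
$$
h_x(a)=1+|T_a\cap A_x|.
$$
We let $\lambda_k(x)$ be the number of atoms of height $k$ in $x$.
\end{defi}

\begin{thm}\label{heightThm}
Let $L$ be a semimodular lattice with a height system such that
$$
\rho(x)\ge\lambda_1(x)>\lambda_2(x)\ge\lambda_3(x)\ge\cdots
$$
for every $x\ne\zh$. Then $L$ factors locally, and the nonzero roots of $\chi([\zh,x],t)$ are the parts of the partition conjugate to $(\lambda_1(x),\lambda_2(x),\dots)$.
\end{thm}

\begin{proof}
Take the sets $T_a\cup\{a\}$ as positive blocks and the nonempty sets $T_a$ as negative blocks. If $a\notin A_x$, then $T_a\cup\{a\}$ and $T_a$ meet $A_x$ in the same number of atoms and cancel. If $a\in A_x$, they meet it in $h_x(a)$ and $h_x(a)-1$ atoms. Hence
$$
\nu_d(x)=\lambda_d(x)-\lambda_{d+1}(x),
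$$
which is the multiplicity of $d$ in the conjugate partition. These numbers are nonnegative and sum to $\lambda_1(x)\le\rho(x)$, and the first of them is positive. Apply Theorems~\ref{semiThm} and~\ref{mainThm}.
\end{proof}

For semimodular lattices, Theorem~\ref{heightThm} already contains the factorization in Theorem~\ref{HSthm}: order each block and let $T_a$ consist of the atoms preceding $a$ in its block. Here is an example which does not come from a partition in this way.

\begin{example}\label{gainEx}
Let $G$ be a group of order $r\ge2$, not necessarily abelian, with identity $e$. Consider the Dowling geometry of rank $n\ge2$ over $G$ with its joints deleted. Its atoms are the edges $(i,j,g)$ with $1\le i<j\le n$ and $g\in G$. A flat $x$ is specified by a set $U$ of vertices with $|U|\ne1$, a partition of the other vertices, and a function $f$ from those vertices to $G$. It contains all edges inside $U$, and the edges $(i,j,f(i)^{-1}f(j))$ with $i<j$ in a common part $B$. Its rank is $|U|+\sum_B(|B|-1)$; see~\cite{Z2}. For $r=2$ this is the lattice of the reflection arrangement of type $D_n$, which for $n=4$ is known to have no nice partition~\cite{HR}.

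For each $j$, fix a linear order on the edges $(i,j,g)$ with $g\ne e$. If $a$ is such an edge, let $T_a$ be the set of its predecessors. For $a=(i,j,e)$, let
$$
T_a=\{(i',j,e):i'<i\}\cup\{(i',j,g):i'<j,\ i'\ne i,\ g\ne e\}.
$$
Note that a run of heights $p+1,\dots,p'$ adds $1$ to $\nu_{p'}(x)$ and, if $p>0$, subtracts $1$ from $\nu_p(x)$.

Suppose that $j$ lies in a part $B$ which has $s$ smaller vertices. The $s$ edges of $x$ with larger endpoint $j$ then have heights $1,\dots,s$. So $B$ contributes the numbers $1,\dots,|B|-1$. Now suppose that $j\in U$ and that $U$ has $s\ge1$ smaller vertices. The edges of $x$ with larger endpoint $j$ and $g\neq e$ have heights $1,\dots,s(r-1)$. Those with $g=e$ have heights $(s-1)(r-1)+1,\dots,(s-1)r+1$. Summing over $s$, the contributions telescope, and a set $U$ of size $v\ge2$ contributes the $v$ numbers
$$
1,\ r+1,\ \dots,\ (v-2)r+1,\ (v-1)(r-1).
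$$
Thus exactly $\rho(x)$ numbers remain, and they include $1$ if $x\ne\zh$. So the hypothesis of Theorem~\ref{heightThm} holds, and
$$
\chi(L,t)=\bigl(t-(n-1)(r-1)\bigr)\prod_{s=0}^{n-2}(t-sr-1).
$$
This formula can also be obtained from Zaslavsky's theory of gain graph coloring~\cite{Z3}.
\end{example}

\section{An Application to Free Arrangements}\label{free}

We turn to the question of Hallam and Sagan. Let $L$ be the intersection lattice of a central hyperplane arrangement in $\mathbb{K}^n$, where $\mathbb{K}$ is any field. We identify the hyperplanes with the atoms of $L$ and choose a defining linear form $\alpha_a$ for each of them. Let $S=\mathbb{K}[x_1,\dots,x_n]$, and grade the module $\Der S$ of derivations so that each $\partial/\partial x_i$ has degree $0$. For $I\subseteq A$, put
$$
D(I)=\{\theta\in\Der S:\ \theta(\alpha_a)\in\alpha_aS\text{ for all }a\in I\}.
$$
The set $I$ is \emph{free} if $D(I)$ is a free $S$-module. The degrees $d_1,\dots,d_n$ of a homogeneous basis are then its \emph{exponents}.

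We use two standard facts, neither of which depends on the factorization theorem. If $A$ is free, then so is every $A_x$ \cite[Theorem 4.37]{OT}. The exponents of a free set $I$ sum to $|I|$ \cite[Proposition 4.26]{OT}.

For an arbitrary $I\subseteq A$, define the polynomials
$$
K_I(q)=(1-q)^n\Hilb(D(I),q)\qquad\text{and}\qquad G_I(q)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}K_J(q),
$$
where $\Hilb$ denotes the Hilbert series. The next lemma is a Boolean version of the estimate on poles of Hilbert series used by Solomon and Terao~\cite{SoT}; see also~\cite{T81}.

\begin{lem}\label{poleLem}
The polynomial $G_I(q)$ is divisible by $(q-1)^{\rho(\bigvee I)}$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the exterior algebra over $\mathbb{K}$ on generators $e_a$ for $a\in I$, with monomial basis $\{e_J\}$. Let $\partial$ be its usual differential, with $\partial e_a=1$. Since $D(J)\subseteq D(J\setminus\{a\})$, the module
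$$
C=\bigoplus_{J\subseteq I}D(J)\otimes e_J
$$
is a subcomplex of $\Der S\otimes\Lambda$. Its differential preserves the grading which comes from $\Der S$. For $a\in I$ we have $\alpha_aD(J)\subseteq D(J\cup\{a\})$, so the map $s_a(\theta\otimes\omega)=\alpha_a\theta\otimes(e_a\wedge\omega)$ sends $C$ to itself. Moreover, $\partial s_a+s_a\partial$ is multiplication by $\alpha_a$.

It follows that the homology groups of $C$ are finitely generated graded modules over $S/(\alpha_a:a\in I)$. This is a polynomial ring in $n-\rho(\bigvee I)$ variables, so their Hilbert series have poles of order at most $n-\rho(\bigvee I)$ at $q=1$. The alternating sum of these series equals the alternating sum for $C$ itself, which is $\pm G_I(q)/(1-q)^n$.
\end{proof}

\begin{thm}\label{freeThm}
The intersection lattice of a free arrangement has a nice signed cover in which $\nu_d(x)$ is the number of exponents of $A_x$ equal to $d$.
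\end{thm}

\begin{proof}
Let $E(x)$ be the multiset of nonzero exponents of $A_x$. Its elements sum to $|A_x|$, so none exceeds $|A_x|$. With $c_k$ as in Lemma~\ref{realLem}, freeness of $A_x$ and inclusion-exclusion give
$$
n+\sum_{k\ge1}c_k(x)(q-1)^k=K_{A_x}(q)=\sum_{I\subseteq A}G_I(q)\,z_I(x).
$$
Expand the right side in powers of $q-1$. By Lemma~\ref{poleLem}, $c_k$ is a linear combination of functions $z_I$ with $\rho(\bigvee I)\le k$. Such an $I$ has a subset $I'$ with the same join and $|I'|\le k$, and then $z_I=z_{I'}$. So $c_k$ has degree at most $k$, and Lemma~\ref{realLem} gives a signed cover with the stated values of $\nu_d(x)$.

It remains to check the conditions of Theorem~\ref{semiThm}. The elements of degree $0$ in $D(A_x)$ are the constant derivations which kill $\alpha_a$ for all $a\in A_x$. They form a space of dimension $n-\rho(x)$, so $E(x)$ has exactly $\rho(x)$ elements. If $x\ne\zh$, then the Euler derivation $\sum_ix_i\,\partial/\partial x_i$ is an element of degree $1$ in $D(A_x)$ which does not kill these forms. So it is not an $S$-linear combination of the basis elements of degree $0$, and therefore $1\in E(x)$.
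\end{proof}

The proof did not use Theorem~\ref{convThm} or any information about $\chi$. Applying Theorem~\ref{mainThm}, we recover the factorization theorem for free arrangements.

\begin{cor}[Terao~\cite{T81}]
If $A$ is free with exponents $d_1,\dots,d_n$, then
$$
t^{n-\rho(L)}\chi(L,t)=\prod_{i=1}^n(t-d_i).
$$
\end{cor}

\section{An Application to Root Systems}\label{roots}

Let $\Phi$ be a reduced crystallographic root system with positive roots $\Phi^+$. Write $\gamma\le\beta$ if $\beta-\gamma$ is a nonnegative integer combination of simple roots. The \emph{height} of a root is the sum of its coefficients in the simple roots. An \emph{ideal} is a lower order ideal $I$ of $\Phi^+$, and its \emph{height distribution} is $(\lambda_1,\lambda_2,\dots)$, where $\lambda_k$ is the number of roots of height $k$ in $I$. The subspaces spanned by subsets of $I$ form a geometric lattice $L(I)$, whose atoms we identify with the roots in $I$.

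Sommers and Tymoczko~\cite{ST} conjectured that the roots of $\chi(L(I),t)$ form the partition conjugate to the height distribution. For $I=\Phi^+$ this amounts to the classical formula for the exponents proved by Kostant~\cite{K} and Macdonald~\cite{M}. Abe, Barakat, Cuntz, Hoge and Terao~\cite{ABCHT} settled the conjecture by showing that the corresponding arrangement is free. We will see that it follows directly from Theorem~\ref{heightThm}.

If $U$ is a subspace spanned by roots, then $\Phi_U=\Phi\cap U$ is a root system with positive roots $\Phi_U^+=\Phi^+\cap U$. Denote its height function by $\hgt_U$. Part (a) of the next lemma is the local-global formula of~\cite[Theorem 4.1]{ABCHT}, and part (b) is~\cite[Proposition 3.1]{ST}. We include proofs to show that neither freeness nor the classification is needed.

\begin{lem}\label{rootLem}
The following hold.
\begin{itemize}
\item[(a)] If $\beta\in\Phi_U^+$, then
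$$
\hgt_U(\beta)-1=\sum_Y\bigl(\hgt_Y(\beta)-1\bigr),
$$
where $Y$ runs over the planes spanned by roots with $\beta\in Y\subseteq U$.
\item[(b)] The height distribution of a nonempty ideal satisfies $\lambda_1>\lambda_2\ge\lambda_3\ge\cdots$.
\end{itemize}
\end{lem}

\begin{proof}
Half the sum of the positive coroots of $\Phi_U$ pairs to $1$ with each simple root of $\Phi_U$. Since $\langle\beta,\beta^\vee\rangle=2$, this gives
$$
\hgt_U(\beta)-1=\frac12\sum_{\gamma\in\Phi_U^+\setminus\{\beta\}}\langle\beta,\gamma^\vee\rangle.
$$
The same formula holds with $Y$ in place of $U$. Each $\gamma$ in the sum lies in exactly one of the planes $Y$, and (a) follows.

For (b), let $\mathfrak g=\bigoplus_k\mathfrak g_k$ be the complex semisimple Lie algebra of $\Phi$, graded by height. The sum $e$ of the simple root vectors belongs to an $\mathfrak{sl}_2$-triple whose semisimple element acts on $\mathfrak g_k$ as the scalar $2k$ \cite{K}. Hence $\operatorname{ad}e:\mathfrak g_k\to\mathfrak g_{k+1}$ is onto for $k\ge1$. The span $\mathfrak j$ of the root spaces for $\Phi^+\setminus I$ is stable under $\operatorname{ad}e$. So $\mathfrak g_k/\mathfrak j_k$ maps onto $\mathfrak g_{k+1}/\mathfrak j_{k+1}$, which shows that $\lambda_k\ge\lambda_{k+1}$. Finally, a root of height two in $I$ is the sum of two simple roots in $I$ which are adjacent in the Dynkin diagram. The diagram is a forest, so $\lambda_2<\lambda_1$.
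\end{proof}

\begin{thm}[\cite{ABCHT}]\label{idealThm}
For every ideal $I$, the roots of $\chi(L(I),t)$ are the parts of the partition conjugate to the height distribution of $I$.
\end{thm}

\begin{proof}
The simple roots of any $\Phi_U$ are positive roots of $\Phi$. So $\gamma\le\beta$ in $\Phi_U^+$ implies $\gamma\le\beta$ in $\Phi^+$, and $I\cap U$ is an ideal of $\Phi_U^+$.

Fix $\beta\in I$. For each plane $Y$ which is spanned by roots and contains $\beta$, choose $\hgt_Y(\beta)-1$ roots which lie strictly below $\beta$ in $\Phi_Y^+$. This is possible because one can descend from $\beta$ to a simple root of $\Phi_Y$ by subtracting one simple root at a time. The chosen roots all lie in $I$. Let $T_\beta$ be the set of roots chosen from all the planes.

Let $U\in L(I)$ contain $\beta$. A root chosen from $Y$ spans $Y$ together with $\beta$, so it lies in $U$ exactly when $Y\subseteq U$. By Lemma~\ref{rootLem}(a),
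$$
h_U(\beta)=1+|T_\beta\cap U|=\hgt_U(\beta).
$$
Thus $(\lambda_1(U),\lambda_2(U),\dots)$ is the height distribution of the ideal $I\cap U$ of $\Phi_U^+$. This ideal spans $U$, so it contains every simple root of $\Phi_U$, and $\lambda_1(U)=\dim U=\rho(U)$. By Lemma~\ref{rootLem}(b), the hypothesis of Theorem~\ref{heightThm} holds.

Finally, if $U$ is the span of $I$, then $U$ is spanned by the simple roots of $\Phi$ in $I$. These are the simple roots of $\Phi_U$, so $\hgt_U$ is the usual height. The conjugate partition has $\lambda_1(U)=\rho(L(I))$ parts, and so it accounts for all the roots.
\end{proof}

\section{Sharpness}\label{sharp}

One might hope to improve Theorem~\ref{convThm} by limiting the number of negative blocks, or by assuming only that $\chi(L,t)$ itself factors. We show that neither is possible.

For $k\ge2$, let $M_k$ be the lattice of flats of a planar configuration consisting of $s=k+2+\binom k2$ points on a line $\ell$ and $k$ further points in general position. The lattice $M_2$ appeared in the introduction. There are $ks+\binom k2$ lines other than $\ell$, each with two points. A direct calculation gives
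$$
\chi(M_k,t)=(t-1)(t-k-1)(t-s+2).
$$
Lattices of rank at most two always have nonnegative integer roots, so $M_k$ factors locally. Note that $[\zh,\ell]$ has the root $s-1$, which exceeds every root of $\chi(M_k,t)$.

\begin{prop}\label{negProp}
The following hold for all $k\ge2$.
\begin{itemize}
\item[(a)] Every nice signed cover of $M_k$ has at least $\max(1,k-2)$ negative blocks.
\item[(b)] No arrangement with intersection lattice $M_k$, over any field, is free.
\end{itemize}
\end{prop}

\begin{proof}
Consider a nice signed cover with $n$ positive and $m$ negative blocks. By Theorem~\ref{mainThm}(b) we have $n-m=\sum_d\nu_d(\oh)=3$. If $m=0$, then the blocks have sizes $1$, $k+1$ and $s-2$, so none meets $\ell$ in $s-1$ atoms. This contradicts $\nu_{s-1}(\ell)=1$.

Now take the $k$ points off $\ell$ and one point on $\ell$. Let $X$ and $Y$ be the incidence matrices of these $k+1$ atoms with the positive and the negative blocks. For distinct atoms $a,b$ among them, $a\vee b$ is a line with two points. So $\nu_1(a)=1$ and $\nu_2(a\vee b)=0$. These equations say that $XX^T-YY^T$ is the identity matrix. Then $XX^T$ is positive definite, which forces $n\ge k+1$ and $m\ge k-2$. This proves (a).

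For (b), suppose that the arrangement is free. Then $D(A)$ is generated in degrees at most $s-2$, while $s-1$ is an exponent of $A_\ell$. Since $D(A)\subseteq D(A_\ell)$, the module $D(A)$ lies in the span of a proper subset of a basis for $D(A_\ell)$. This is impossible because the two modules have the same rank.
\end{proof}

These lattices also lie outside Hallam's more general theorem on transversal functions~\cite[Section 3]{H}, taken with the usual rank. That theorem distributes the atoms among rooted trees so that the numbers of atoms in the trees are the roots of $\chi$. Its formula for $\mu$ makes $\mu(\ell)$ the number of pairs of atoms of $\ell$ in different trees. In $M_k$ each tree would have at most $s-2$ atoms, so there would be at least $2(s-2)>s-1=\mu(\ell)$ such pairs.

The next result shows that the factorization of $\chi(L,t)$ alone puts no restriction at all on the lower intervals of $L$.

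\begin{prop}\label{univProp}
Every finite ranked lattice $K$ is a lower interval of a finite ranked lattice $L$ with
$$
\chi(L,t)=t^{\rho(L)-2}(t-1)(t-d)
$$
for some integer $d\ge0$.
\end{prop}

\begin{proof}
For a ranked meet-semilattice, let $w_k$ be the sum of the M\"obius values at rank $k$. If two such semilattices are glued by identifying their minima, the result is again one, and the numbers $w_k$ add for $k\ge1$.

Let $n=\max(\rho(K),2)$. For $k\ge3$, the Boolean lattice of rank $k$ has $w_k=(-1)^k$. The Boolean lattice of rank $k-1$ with each atom replaced by a two-element chain has rank $k$ and $w_k=(-1)^{k-1}$. Start with $K$ and, for $k=n,n-1,\dots,3$ in turn, glue on copies of these two lattices until $w_k=0$. Each step leaves the higher ranks unchanged.

Next, gluing on a single atom changes $w_1+w_2$ by $-1$. Gluing on the poset of subsets of size at most two of a four-element set changes it by $2$. So we can also arrange that $1+w_1+w_2=0$.

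Finally, attach a chain above each maximal element so that all maximal elements have rank $n$, and adjoin a maximum. The result is a ranked lattice $L$ with $K$ as a lower interval. The elements of the new chains have M\"obius value zero, and $\mu(\oh)=-(1+w_1+w_2)=0$. Therefore
$$
R_{\oh}(u)=1+w_1u+w_2u^2=(1-u)(1-w_2u).
$$
Elements of rank two have nonnegative M\"obius value, so we may take $d=w_2$.
\end{proof}

Consequently, no property inherited by lower intervals can be equivalent to the factorization of $\chi(L,t)$ alone. Among the sufficient conditions for factorization which are inherited in this way, the existence of a nice signed cover is the weakest, by Theorem~\ref{convThm}.

\section{Open Questions and Future Work}

The covers built in Lemma~\ref{realLem} can be very large, whereas a height system has at most one negative block for each atom. Does every free arrangement have a height system satisfying the hypothesis of Theorem~\ref{heightThm}? We have not been able to decide this. Section~\ref{roots} gives one for ideals of root systems, and Example~\ref{gainEx} with $G$ cyclic gives one for the reflection arrangements of the groups $G(r,r,n)$. Local factorization is not enough. In $M_k$ the line $\ell$ would need an atom of height $s-1$, and the height of that atom in $\oh$ could be no smaller.

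The least number of negative blocks in a nice signed cover measures how far a lattice is from satisfying Theorem~\ref{HSthm}. Proposition~\ref{negProp} gives a lower bound for one family. It would be interesting to compute this number for the reflection arrangements, beginning with type $D_n$. One could also ask for explicit bijections in Corollary~\ref{bijCor} in these cases.

The lattices constructed in Proposition~\ref{univProp} are in general not geometric. Is every geometric lattice a lower interval of a geometric lattice whose characteristic polynomial has only integer roots?

Lastly, Lemma~\ref{degLem} depends on the existence of joins. We do not know an analogue of Theorem~\ref{convThm} for posets which are not lattices.

\end{document}
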